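\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{Z}_{\ge0}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ud}{U_\A^-(\g)^*}
\newcommand{\Bup}{\mathbf{B}^{\mathrm{up}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Simp}{\mathcal{S}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\Jex}{J_{\mathrm{ex}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Global bases in non-symmetric types]
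{Global bases and quiver Hecke algebras in non-symmetric Kac--Moody types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symmetric generalized Cartan matrix, the simple modules over the
quiver Hecke algebra with a generic parameter give the upper global basis.
We prove the converse for all indecomposable symmetrizable matrices other
than $B_2$ and $B_3$: if the matrix is not symmetric, the upper global basis
has a structure constant which is negative at $q=1$.
We also answer a question of Kashiwara in the negative.
In every infinite type in which some ratio $a_{i,j}/a_{j,i}$ differs from
$1$, $2$ and $1/2$, and for every parameter, some member of the upper global
basis is not the class of any module.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_q(\g)$ be the quantum group of a symmetrizable generalized Cartan
matrix $A=(a_{i,j})$. If $A$ is symmetric, a theorem of Lusztig
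(\cite[14.4.13]{Lus}) says that the upper global basis (\cite{Kas91}), also
called the dual canonical basis, has its structure constants in
$\N[q,q^{-1}]$.

The quiver Hecke algebras of Khovanov--Lauda and Rouquier
(\cite{KL09,KL11,R08}) exist for every symmetrizable $A$, and they depend on a
parameter $c$. For each $c$, their simple modules give a basis of the same
algebra, again with non-negative structure constants. For symmetric $A$,
Varagnolo--Vasserot (\cite{VV}) and Rouquier (\cite{R12}) identified the two
bases at a special parameter. Kashiwara (\cite{Kas12}) deduced that, for
symmetric $A$,
\begin{equation}\label{eq:first}
\text{the two bases coincide at the generic parameter.}
\end{equation}
He remarked that, for arbitrary $A$, the statement \eqref{eq:first} implies
\begin{equation}\label{eq:second}
\parbox{0.8\textwidth}{for every $c$, each member of the upper global basis is
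a non-negative combination of classes of simple modules,}
\end{equation}
and he asked whether \eqref{eq:second} is true without this hypothesis.

Lusztig's positivity is known to fail in some non-symmetric finite types.
The first examples are due to Yamane and Tsuchioka (see \cite[\S1.2]{Q20}),
and further ones are given in \cite{Neg}. Such an example persists in every
larger Dynkin diagram. This says nothing about the infinite types of rank two,
nor about types such as $C_2^{(1)}$, $D_3^{(2)}$ or $B_3^{(1)}$.
Moreover, a negative structure constant does not contradict
\eqref{eq:second}.

In this paper we treat all infinite types at once. Let $A$ be
indecomposable. We show that \emph{if $A$ is not symmetric and not of type
$B_2$ or $B_3$, then the upper global basis has a structure constant which is
negative at $q=1$} (Theorem~\ref{th:one}). So, apart from these two types,
both Lusztig's positivity and \eqref{eq:first} characterize the symmetric
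matrices. No change of the parameter or of the base field repairs the failure,
and neither does forgetting the grading.

We then show that \emph{\eqref{eq:second} is false whenever $A$ is of infinite
type and some ratio $a_{i,j}/a_{j,i}$ is different from $1$, $2$ and $1/2$}
(Theorem~\ref{th:two}). In fact it fails at every parameter. This applies to
the affine types $A_2^{(2)}$, $G_2^{(1)}$ and $D_4^{(3)}$. The reason is that
a member of the upper global basis has a negative Laurent coefficient in some
cluster, even at $q=1$. By comparison, the negative Laurent coefficients found
by Lee--Li--Rupel--Zelevinsky (\cite{LLRZ}) belong to the quantum greedy
basis, and they disappear at $q=1$.

Our main tool is Qin's theorem (\cite{Q20}) that the upper global basis is
triangular with respect to every seed of a quantum unipotent cell. From it we
derive simple rules for the Laurent coefficients indexed by square-free
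monomials. They reduce the two theorems to computations on a quiver with three
vertices and on a quiver with six vertices, which are uniform in $A$.

\section{Review on quiver Hecke algebras and triangular bases}

\subsection{Global bases and quiver Hecke algebras}
Let $A=(a_{i,j})_{i,j\in I}$ be a generalized Cartan matrix, and let $d_i$ be
positive integers with $d_ia_{i,j}=d_ja_{j,i}$. We put $\A=\Z[q,q^{-1}]$,
$q_i=q^{d_i}$ and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$. In type $B_n$,
exactly one simple root is short.

The graded dual $\Ud$ of the integral form of $U_q^-(\g)$ is an algebra, whose
product is the transpose of the comultiplication. We write $\Bup$ for its upper
global basis. The specialization $\K$ of $\Ud$ at $q=1$ is a commutative
ring, and we regard $\Bup$ as a basis of $\K$ too.

A quiver Hecke algebra is defined by polynomials $Q_{i,j}(u,v)=Q_{j,i}(v,u)$
for $i\ne j$. They are homogeneous of degree $-d_ia_{i,j}$ for $\deg u=d_i$
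and $\deg v=d_j$, and the coefficient of $u^{-a_{i,j}}$ is invertible.
Following \cite{Kas12}, let $X(A)$ be the scheme over $\Z$ of such families.
For $c\in X(A)$, let $R(\beta)_c$ be the quiver Hecke algebra of weight $\beta$
over the residue field of $c$.

\begin{Thm}[\cite{KL09,KL11}]\label{th:KL}
The Grothendieck ring of finite-dimensional graded modules over the algebras
$R(\beta)_c$, with the convolution product, is isomorphic to $\Ud$.
\end{Thm}

Let $\Simp_c$ be the basis of $\K$ given by the simple modules. Its structure
constants are non-negative integers.

\subsection{Quantum seeds}
We refer to \cite{BZ05} for quantum cluster algebras. A quantum seed has a
finite index set $J$, a subset $\Jex$ of exchangeable indices, positive
integers $d_k$ $(k\in\Jex)$, and an integer matrix
$\tB=(b_{k,l})_{k\in J,\,l\in\Jex}$ with linearly independent columns. Its
quantum torus has a basis $\{x^g\}_{g\in\Z^J}$ over $\Z[q^{\pm1/2}]$, and
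\[
x^gx^h=q^{\lambda(g,h)/2}x^{g+h},\qquad \lambda(g,\tB e_k)=2d_kg_k .
\]
Here $\lambda$ is a skew-symmetric form and the $e_k$ are the unit vectors.
We define $q_k$, $[n]_k$ and the Gaussian binomial coefficients by means of
$d_k$. A Laurent polynomial in $q^{1/2}$ is \emph{bar-invariant} if it is fixed
by $q^{1/2}\mapsto q^{-1/2}$. We put $\mm=q^{1/2}\Z[q^{1/2}]$ and
$(n)_+=\max(n,0)$.

The data of the seed mutated at $k\in\Jex$ are marked with a prime. The matrix
$\tB'$ is obtained by changing the signs of the $k$-th row and column, and by
setting
\[
b'_{l,l'}=b_{l,l'}+(b_{l,k})_+(b_{k,l'})_+-(-b_{l,k})_+(-b_{k,l'})_+
\qquad(l,l'\ne k).
\]
For $g\in\Z^J$ we define $g'\in\Z^J$ by
\begin{equation}\label{eq:trop}
g'_k=-g_k,\qquad
g'_l=g_l+(b_{l,k})_+(g_k)_+-(-b_{l,k})_+(-g_k)_+\quad(l\ne k).
\end{equation}
Let $\phi$ be the automorphism of $\Z^J$ which fixes $e_l$ for $l\ne k$ and
sends $e_k$ to $-e_k+\sum_l(-b_{l,k})_+e_l$. The two quantum tori are related
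by
\begin{equation}\label{eq:mut}
x'^{\,h}=\sum_{r=0}^{h_k}\qbinom{h_k}{r}_k\,x^{\phi(h)+r\tB e_k}
\qquad\text{if $h_k\ge0$.}
\end{equation}
It follows directly from the definitions that
\begin{equation}\label{eq:phi}
\begin{gathered}
\phi(g')=g+(g_k)_+\tB e_k,\qquad \phi(\tB'e_k)=-\tB e_k,\\
\phi(\tB'e_l)=\tB e_l+(b_{k,l})_+\tB e_k\quad(l\ne k).
\end{gathered}
\end{equation}

\subsection{Triangular bases}
Let $(i_1,\dots,i_\ell)$ be a reduced word of a Weyl group element $w$.
The quantum unipotent subgroup $A_w$ is a subalgebra of $\Ud$ spanned by a
subset $\Bup_w$ of $\Bup$ (\cite{Kim}). After adjoining $q^{1/2}$, it is a
quantum cluster algebra (\cite{GY}). The initial cluster consists of the
quantum flag minors of the word, indexed by $J=\{1,\dots,\ell\}$. Let $k^+$ be
the least $l>k$ with $i_l=i_k$. Then $\Jex$ is the set of $k$ for which $k^+$
exists, we have $d_k=d_{i_k}$, and for $k,l\in\Jex$
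\begin{equation}\label{eq:initial}
b_{k,l}=\begin{cases}
1&\text{if $l=k^+$,}\\
-1&\text{if $k=l^+$,}\\
a_{i_k,i_l}&\text{if $k<l<k^+<l^+$,}\\
-a_{i_k,i_l}&\text{if $l<k<l^+<k^+$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Multiply the members of $\Bup_w$ by the Laurent monomials in the frozen
variables. Up to powers of $q^{1/2}$, the products form a basis of the
localization of $A_w$ at the frozen variables. The next theorem says that it is
the common triangular basis in the sense of \cite{Q17}.

\begin{Thm}[{\cite[Theorem 9.5.1 and Proposition 6.4.3]{Q20}}]\label{th:Qin}
This basis can be rescaled by powers of $q^{1/2}$ so that, for every seed, it
has a parametrization $\{L_g\}_{g\in\Z^J}$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item $L_g$ is a finite sum $\sum_{v\in\N^{\Jex}}F_g(v)\,x^{g+\tB v}$, where
$F_g(0)=1$ and every $F_g(v)\in\Z[q^{\pm1/2}]$ is bar-invariant.
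\item If $g\in\N^J$, then $L_g=x^g$, and it belongs to $\Bup_w$ up to a power
of $q^{1/2}$.
\item For a mutation we have $L_g=L'_{g'}$, with $g'$ as in \eqref{eq:trop}.
\item For $k\in J$ we have
\[
q^{-\lambda(e_k,g)/2}\,x^{e_k}L_g\in
L_{g+e_k}+\sum_{v\in\N^{\Jex},\ v\ne0}\mm\,L_{g+e_k+\tB v}.
\]
\end{enumerate}
\end{Thm}

The parameter of our quantum torus is the inverse of the one in \cite{Q20}.
This does not matter, since we return to $\Bup$ only after setting
$q^{1/2}=1$.

Let $\K_w\subset\K$ be the specialization of $A_w$. By (i), each seed embeds
$\K_w$ in a ring of commutative Laurent polynomials. The following result holds
for quiver Hecke algebras of any type and any parameter.

\begin{Thm}[{\cite[\S2, \S4]{KKOP18}, \cite{KKOP24}}]\label{th:KKOP}
For every $c\in X(A)$, the ring $\K_w$ is spanned by a subset of $\Simp_c$,
and every monomial in the initial cluster belongs to $\Simp_c$.
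\end{Thm}

\section{Main results}

\subsection{}
We shall prove the following two theorems.

\begin{Thm}\label{th:one}
Let $A$ be indecomposable and not of type $B_2$ or $B_3$. Then the following
conditions are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $A$ is symmetric.
\item At the generic point of $X(A)$, the self-dual simple modules correspond
to $\Bup$.
\item For some $c\in X(A)$, the bases $\Simp_c$ and $\Bup$ of $\K$ coincide.
\item The structure constants of $\Bup$ belong to $\N[q,q^{-1}]$.
\item The structure constants of $\Bup$ are non-negative at $q=1$.
\end{enumerate}
\end{Thm}

The implication to be proved is (e)$\Rightarrow$(a); the others are known or
immediate.

\begin{Thm}\label{th:two}
Let $A$ be indecomposable and not of finite type. Assume that
$a_{i,j}/a_{j,i}\notin\{1/2,1,2\}$ for some $i,j$ with $a_{j,i}\ne0$.
\begin{enumerate}[{\rm(i)}]
\item For some $w$ and some seed, the Laurent expansion of a member of
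$\Bup_w$ has a coefficient which is negative at $q=1$.
\item For every $c\in X(A)$, some member of $\Bup$ does not belong to
$\sum_{S\in\Simp_c}\N S\subset\K$. In particular it is not the class of a
module.
\end{enumerate}
\end{Thm}

\subsection{}
In this subsection we fix a seed of $A_w$. For $k,l\in\Jex$ we write $l\to k$
if $b_{k,l}<0$. For $V\subset\Jex$ we set
\[
e_V=\sum_{l\in V}e_l,\qquad F_g(V)=F_g(e_V),\qquad g^V=g+\tB e_V .
\]
Thus, in passing from $g$ to $g^V$, an element $l\in V$ lowers the $k$-th
coordinate by $|b_{k,l}|$ if $l\to k$, and raises it by $|b_{k,l}|$ if
$k\to l$. We abbreviate $\{p,s\}$ to $ps$, $V\cup\{k\}$ to $Vk$, and so on.

We shall only use the coefficients $F_g(V)$ with $V$ in a small set of
vertices. Such a restriction is an instance of the freezing of \cite{Q24}.
The first lemma comes from the divisibility imposed by the Laurent phenomenon
(cf.\ \cite{LLRZ}).

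\begin{Lem}\label{lem:rules}
Let $V\subset\Jex$ and $k\in\Jex\setminus V$. Set
\[
\alpha=(-g_k)_++\sum_{l\in V}(-b_{k,l})_+,\qquad
\beta=(g_k)_++\sum_{l\in V}(b_{k,l})_+ .
\]
\begin{enumerate}
\item[{\rm(R1)}] If $g_k\ge0$ and there is no arrow from $V$ to $k$, then
$F_g(Vk)=0$.
\item[{\rm(R2)}] If $g_k\le0$ and there is no arrow from $k$ to $V$, then
$F_g(Vk)=[\alpha]_kF_g(V)$.
\item[{\rm(R3)}] If $\alpha\ge\beta=1$, then
$F_g(Vk)=[\alpha-1]_kF_g(V)+F'_{g'}(V)$, where the prime refers to the mutation
at $k$.
\end{enumerate}
\end{Lem}

\begin{proof}
Set $P(y)=\sum_rF_g(e_V+re_k)y^r$ and $P'(y)=\sum_rF'_{g'}(e_V+re_k)y^r$.
Grade the quantum torus by $\Z^J/\Z\tB e_k$. By \eqref{eq:mut}, $x'^{\,h}$ is
homogeneous of degree $\phi(h)$ if $h_k\ge0$. Multiplying by a large power of
$x'^{\,e_k}$, we see that the equality $L_g=L'_{g'}$ holds degree by degree.
By \eqref{eq:phi} and the injectivity of $\tB$, the terms of degree $g^V$ are,
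on both sides, those with $v\in e_V+\Z e_k$.

For $h=g'+\tB'(e_V+re_k)$ we have $h_k=\alpha-\beta$ and
$\phi(h)=g^V+(\beta-r)\tB e_k$. Hence, if $\alpha\ge\beta$, then
\eqref{eq:mut} gives
\[
P(y)=y^\beta P'(y^{-1})\sum_r\qbinom{\alpha-\beta}{r}_ky^r .
\]
Since $P$ is a polynomial, we obtain $\deg P'\le\beta$. Comparing the
coefficients of $1$ and $y$ yields (R2) when $\beta=0$ and (R3) when $\beta=1$.
Exchanging the two seeds exchanges $\alpha$ and $\beta$. Therefore $\alpha=0$
implies $\deg P\le0$, which is (R1).
\end{proof}

\begin{Lem}\label{lem:shift}
Let $g\in\Z^J$ and $\nu\in\N^{\Jex}$. There are $\pi_U\in\mm$, indexed by the
non-empty subsets $U$ of $\Jex$, such that for all $V\subset\Jex$
\begin{equation}\label{eq:shift}
\Bigl(\prod_{k\in V}q_k^{\nu_k}\Bigr)F_{g-\nu}(V)
=F_g(V)+\sum_{\emptyset\ne U\subset V}\pi_U\,F_{g^U}(V\setminus U).
\end{equation}
If $\nu$ vanishes on $U$, then $\pi_U=0$.
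\end{Lem}

\begin{proof}
Normalize $x^\nu L_{g-\nu}$ so that $x^g$ has coefficient $1$. Then the
coefficient of $x^{g^V}$ is the left-hand side of \eqref{eq:shift}.
Since $\lambda(e_k,\tB v)\ge0$ for $v\in\N^{\Jex}$, repeated use of
Theorem~\ref{th:Qin} (iv) shows that this element lies in
$L_g+\sum_{v\ne0}\mm L_{g+\tB v}$. This proves \eqref{eq:shift}.
If $\nu$ vanishes on $U$, induction on $U$ gives $\pi_U=F_{g-\nu}(U)-F_g(U)$.
This is a bar-invariant element of $\mm$, hence zero.
\end{proof}

For $f\in\Z[q^{\pm1/2}]$, let $\Sym(f)$ be the unique bar-invariant element of
$f+\mm$. For $f\ne0$, let $\ord f$ be the lowest exponent of $q$ in $f$.
If $\ord f>0$, then $\Sym(f)=0$. If $\ord f\le0$ and $f$ has non-negative
coefficients, then $\Sym(f)$ is non-zero, has non-negative coefficients and has
the same order as $f$.

\begin{Lem}\label{lem:edge}
If $p\to s$ and $g_p\le0\le g_s$, then $F_g(p)=[-g_p]_p$, $F_g(s)=0$ and
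\[
F_g(ps)=\Sym\bigl(q_s^{g_s}[-b_{s,p}]_s[-g_p]_p\bigr).
\]
\end{Lem}

\begin{proof}
The first two equalities follow from (R2) and (R1). Apply
Lemma~\ref{lem:shift} with $\nu=g_se_s$. We have $\pi_p=0$, and $\pi_s=0$ by
(R1). Moreover $F_{g-\nu}(ps)=[-b_{s,p}]_s[-g_p]_p$ by (R2). The case $V=ps$ of
\eqref{eq:shift} is the assertion.
\end{proof}

\subsection{}
From now on $A$ is indecomposable and not symmetric. We fix $i,j\in I$ with
$a_{i,j}\ne0$ and $d_i<d_j$, and we put
\[
a=-a_{i,j},\qquad a'=-a_{j,i},\qquad \delta=\gcd(d_i,d_j).
\]
Then $d_ia=d_ja'$ and $d_j\ge2\delta$. We have $d_j\ge3\delta$ unless
$d_j=2d_i$.

A \emph{diagram} is a quiver without multiple arrows whose vertices are marked
short or long. It \emph{occurs} in a seed if its vertex set can be identified
with a subset of $\Jex$ in such a way that
\begin{itemize}
\item the arrows between these vertices are the same in the diagram and in the
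seed,
\item $d_k=d_i$ for short $k$, and $d_k=d_j$ for long $k$,
\item for adjacent $k$ and $l$, the number $|b_{k,l}|$ is $1$ if they have the
same mark, $a$ if only $k$ is short, and $a'$ if only $l$ is short.
\end{itemize}
We need two diagrams, in which $p,r,u$ are long and $s,t,z$ are short:
\begin{align*}
\Gamma_1&:\quad p\to s,\quad p\to t;\\
\Gamma_2&:\quad r\to p\to t\to r,\quad p\to s,\quad u\to t,\quad r\to z.
\end{align*}

\begin{Lem}\label{lem:occur}
If $A$ is not of finite type, then each of $\Gamma_1$ and $\Gamma_2$ occurs in
a seed of some $A_w$. The same is true of $\Gamma_1$ in the types $B_n$
$(n\ge4)$, $C_n$ $(n\ge3)$ and $F_4$.
\end{Lem}

\begin{proof}
Mutation at a vertex commutes with restriction to any set containing it. Hence
the following operations preserve the property of occurring in some seed.

First, a path attached to the rest of a diagram only at one end can be given
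any orientation. Indeed, to reverse one of its arrows, we mutate once at each
vertex beyond that arrow. We do so always at a sink if the arrow points
outwards, and always at a source otherwise.

Secondly, suppose that the only arrows at $k$ are $k'\to k\to k''$, that $k'$
and $k''$ are not adjacent, and that one of them has the same mark as $k$.
Mutating at $k$ and deleting it replaces these arrows by $k'\to k''$. We call
this \emph{contracting} $k$.

Assume that $A$ is not of finite type. By \cite{Sp}, a word for a Coxeter
element stays reduced when it is repeated any number of times. Take one in
which $i$ precedes $j$, and repeat it eight times. Number the positions of the
letters $i$ and $j$ consecutively. Then $1,\dots,13$ are exchangeable, the odd
ones are short and the even ones are long. By \eqref{eq:initial}, they form the
diagram with the arrows $k+1\to k$ and $k\to k+2$.

The vertices $1,2,4,5$ form a path. After reorienting it, contracting $2$ and
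reorienting again, we obtain $\Gamma_1$.

The vertices $2,3,5,6,8,9,10,12,13$ form the triangle $8\to10\to9\to8$, with
the paths $(2,3,5,6,8)$ and $(10,12,13)$ attached. Using the two operations, we
contract $3$, $6$ and $12$, and we orient the remaining paths as $2\to5\to8$
and $10\to13$. Now mutate at $8$. The arrow between $9$ and $10$ disappears and
an arrow $5\to10$ appears. The result is $\Gamma_2$, with
$(p,r,s,t,u,z)=(8,10,9,5,2,13)$.

In type $B_4$, the fourth power of a Coxeter element is the longest element,
of length $16$. So the vertices $1,2,4,5$ are again available, and we obtain
$\Gamma_1$. In type $C_3$, let $i'$ be the third index. The word
$(i,j,i,i',i,j,i)$ is reduced, since it represents the reflection in the
highest short root, which has length $7$. Its positions $1,2,5$ form
$\Gamma_1$ up to orientation. The other finite types in the statement contain
$B_4$ or $C_3$.
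\end{proof}

We choose integers $m$ and $n$ such that
\begin{equation}\label{eq:mn}
d_i(m-a+1)-d_j(n-1)=\delta,\qquad n\ge a'.
\end{equation}
Then $m\ge a$. Set $\theta=q_i^m[a]_i[n]_j$, so that $\ord\theta=\delta>0$.
By Lemma~\ref{lem:edge}, for an arrow $p\to s$ of a diagram from a long vertex
to a short one, we have
\begin{equation}\label{eq:vanish}
F_g(ps)=0\qquad\text{if $-n\le g_p\le0$ and $g_s\ge m$.}
\end{equation}

\subsection{}
We now construct negative structure constants. At $q^{1/2}=1$, write
\[
L_gL_h=\sum_{v\in\N^{\Jex}}N_v\,L_{f+\tB v},\qquad f=g+h .
\]
Such an expansion exists by Theorem~\ref{th:Qin} (i), and $N_0=1$. With
$N_U=N_{e_U}$, we have at $q^{1/2}=1$
\begin{equation}\label{eq:product}
\sum_{U\subset V}F_g(U)F_h(V\setminus U)
=\sum_{U\subset V}N_U\,F_{f^U}(V\setminus U).
\end{equation}

\begin{Prop}\label{prop:one}
Suppose that $\Gamma_1$ occurs in a seed. Let $g=me_s-ne_p$ and
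$h=me_t-ne_p$. Then
\[
N_{pst}=-\Sym\bigl(q_i^{2m}[a]_i^2[2n]_j\bigr)\big|_{q=1}<0 .
\]
\end{Prop}

\begin{proof}
Set $K=pst$. We have $F_g(ps)=0$ by \eqref{eq:vanish}, and hence $F_g(K)=0$ by
(R2) at $t$. By (R1), $F_g$ vanishes on the non-empty subsets of $st$.
Thus $F_g(U)$ can be non-zero only for $U=\emptyset,p,pt$. Likewise $F_h(U)$
can be non-zero only for $U=\emptyset,p,ps$. So the left-hand side of
\eqref{eq:product} vanishes for $V=K$ and for $\emptyset\ne V\subset st$.

By (R1), $F_f$ also vanishes on the non-empty subsets of $st$. Hence $N_U=0$
for these subsets, by induction. If $p\in U\subsetneq K$, then $K\setminus U$
contains a short vertex, at which the coordinate of $f^U$ is $m-a\ge0$. Hence
$F_{f^U}(K\setminus U)=0$ by (R1). Therefore \eqref{eq:product} for $V=K$ says
that $N_K$ is the value of $-F_f(K)$ at $q^{1/2}=1$.

To compute $F_f(K)$, apply Lemma~\ref{lem:shift} to $f$ and $\nu=me_s+me_t$.
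By (R1), $F_{f-\nu}$ vanishes on the non-empty subsets $U$ of $st$, and so
$\pi_U=0$ for them. The terms with $p\in U\subsetneq K$ vanish, as we have just
seen. By (R2) we have $F_{f-\nu}(K)=[a]_i^2[2n]_j$. Hence
\[
F_f(K)=\Sym\bigl(q_i^{2m}[a]_i^2[2n]_j\bigr).
\]
The argument of $\Sym$ has non-negative coefficients, and by \eqref{eq:mn} its
order is $2\delta-d_j\le0$. So $F_f(K)$ is positive at $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
The implication (a)$\Rightarrow$(b) is the main result of \cite{Kas12}.
By Theorem~\ref{th:KL}, (b) implies (c) and (d), and each of these implies (e).

Assume that $A$ is not symmetric. It is enough to find $g$, $h$ and $v$ with
$N_v<0$. Indeed, after multiplication by frozen monomials, $L_g$ and $L_h$
become members of $\Bup_w$, and $N_v$ becomes a structure constant of $\Bup_w$
at $q=1$. Lemma~\ref{lem:occur} and Proposition~\ref{prop:one} settle all cases
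except $G_2$.

In type $G_2$, take the word $(i,j,i,j,i)$, mutate the initial seed at $2$, and
set $(p,s,t)=(2,3,1)$. In the new seed
\[
b_{s,p}=-3,\quad b_{t,p}=3,\quad b_{t,s}=-2,\quad b_{p,s}=1,\quad b_{p,t}=-1,
\]
while the initial seed has the arrow $t\to s$. Let $g=-e_p$ and $h=e_p$, so
that $L_h=x^{e_p}$ and $L_f=1$. By (R1) and (R2),
\[
F_g(s)=F_g(t)=F_g(st)=F_g(pt)=0,\qquad F_g(p)=1,\qquad F_g(ps)=[3]_i .
\]
By (R3) at $p$ we have $F_g(pst)=F'_{g'}(st)$. This vanishes by (R1) at $t$,
since $g'_t=0$. On the other hand, $f^p=\tB e_p$ has the coordinates $-3$ at
$s$ and $3$ at $t$. Lemma~\ref{lem:edge} gives
\[
F_{f^p}(s)=[3]_i,\qquad F_{f^p}(t)=0,\qquad
F_{f^p}(st)=\Sym(q_i^3[2]_i[3]_i)=1 .
\]
Now \eqref{eq:product} gives successively $N_s=N_t=N_{st}=0$, $N_p=1$,
$N_{ps}=N_{pt}=0$ and $N_{pst}=-1$.
\end{proof}

\subsection{}
Next we construct a negative Laurent coefficient. In this subsection
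$K=\{p,s,t,u\}$, where $p,u$ are long and $s,t$ are short.

\begin{Lem}\label{lem:four}
Suppose that a seed contains the diagram on $K$ whose arrows are $p\to s$,
$u\to t$ and possibly $p\to t$. Let $f\in\Z^J$ satisfy $f_s=m$, $f_t\ge0$ and
$f_u\le-a'$.
\begin{enumerate}[{\rm(i)}]
\item If $f_p=-n$, then $F_f(pst)=F_f(K)=0$.
\item Suppose that $p\to t$ and $(f_p,f_t,f_u)=(-n-1,\,m+a,\,-n)$. Then
$F_f(pst)=0$ and $F_f(K)=\mu$, where
\[
\mu=\Sym\bigl(q_i^{m+a}[a]_i[n+a']_j\,\gamma\bigr),\qquad
\gamma=\Sym\bigl(q_i^m[a]_i[n+1]_j\bigr).
\]
Moreover $\mu$ has non-negative coefficients and $\ord\mu=2\delta-d_j$.
\end{enumerate}
\end{Lem}

\begin{proof}
We apply Lemma~\ref{lem:shift} to $f$ and $\nu=f_te_t$. Then $\pi_U=0$ unless
$t\in U$. Let $V\subset K$ contain $s$ and $t$. We claim that, in both cases,
\[
F_{f^U}(V\setminus U)=0\qquad\text{if $t\in U\subset V$ and $s\notin U$.}
\]
If $p\notin V\setminus U$, this is (R1) at $s$, because $(f^U)_s\ge m-a\ge0$.
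Otherwise $V\setminus U$ is $ps$ or $psu$, and we have $(f^U)_s=m$,
$-n\le(f^U)_p\le0$ and $(f^U)_u=f_u+a'\le0$. The claim then follows from
\eqref{eq:vanish} and (R2) at $u$.

So only the sets $U\supset st$ contribute to the sum in \eqref{eq:shift}.
For $V=st$ and $V=stu$, both $F_{f-\nu}(V)$ and $F_f(V)$ vanish by (R1) at $s$.
Hence $\pi_{st}=\pi_{stu}=0$. The two remaining equations are
\begin{align*}
q_i^{f_t}F_{f-\nu}(pst)&=F_f(pst)+\pi_{pst},\\
q_i^{f_t}F_{f-\nu}(K)&=F_f(K)+\pi_{pst}\,[-f_u-a']_j+\pi_K .
\end{align*}
By (R2) at $u$ and at $t$, both left-hand sides are multiples of
$F_{f-\nu}(ps)$. In case (i) this is zero by \eqref{eq:vanish}, and the
assertion follows from bar-invariance.

In case (ii), Lemma~\ref{lem:edge} and (R2) give
\[
F_{f-\nu}(ps)=\gamma,\qquad F_{f-\nu}(pst)=[a]_i\gamma,\qquad
F_{f-\nu}(K)=[2a]_i[n]_j\gamma .
\]
Here $\gamma$ has non-negative coefficients and order $\delta-d_j$. The order
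of $q_i^{m+a}[a]_i\gamma$ is $d_i(m+1)+\delta-d_j$, which is positive because
$d_im\ge d_ia\ge d_j$. Hence $F_f(pst)=0$ and
$\pi_{pst}=q_i^{m+a}[a]_i\gamma$. Since $q_i^a=q_j^{a'}$, we have
\[
[2a]_i[n]_j=[a]_i\bigl([n+a']_j+[n-a']_j\bigr).
\]
The second equation now gives $F_f(K)=\mu$. Finally,
$q_i^{m+a}[a]_i[n+a']_j$ has order $\delta$ by \eqref{eq:mn}. This implies the
last assertion, as $2\delta-d_j\le0$.
\end{proof}

\begin{Prop}\label{prop:two}
Suppose that $\Gamma_2$ occurs in a seed, and let
\[
\hat g=m(e_s+e_t+e_z)-n(e_p+e_r+e_u).
\]
Then $F_{\hat g}(Krz)=-\Sym(\theta\mu)$. If $d_j\ne2d_i$, this is negative at
$q=1$.
\end{Prop}

\begin{proof}
Set $g=\hat g-me_z$ and $h=\hat g^{\,rz}$. Then
\[
(h_p,h_s,h_t,h_u)=(-n-1,\;m,\;m+a,\;-n),
\]
so Lemma~\ref{lem:four} (ii) gives $F_h(pst)=0$ and $F_h(K)=\mu$.

\smallskip\noindent\emph{Step 1.} We show that, for $V\subset K$,
\begin{align}
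F_g(Vr)&=[n]_jF_h(V)&&\text{if $p\notin V$,}\label{eq:A}\\
F_g(Vr)&=0&&\text{if $V=pst$ or $V=K$.}\label{eq:B}
\end{align}
Let $p\notin V$. By (R1) and \eqref{eq:vanish}, both $F_g(V)$ and $F_h(V)$
vanish unless $V=\emptyset$ or $V=\{u\}$. In these two cases they are equal.
Hence (R2) at $r$ gives \eqref{eq:A}.

Let $V=pst$ or $V=K$. Then (R3) applies at $r$, with $\alpha=n+a'$ and
$\beta=b_{r,p}=1$. We have $F_g(V)=0$ by Lemma~\ref{lem:four} (i). The mutation
at $r$ removes the arrow $p\to t$, and leaves on $K$ only the arrows $p\to s$
and $u\to t$. By \eqref{eq:trop},
\[
(g'_p,g'_s,g'_t,g'_u)=(-2n,\;m,\;m,\;-n).
\]
So $F'_{g'}(pst)=0$ by (R1) at $t$. Also $F'_{g'}(K)=0$, by
Lemma~\ref{lem:four} (i) with the pairs $(p,s)$ and $(u,t)$ interchanged.
This proves \eqref{eq:B}.

\smallskip\noindent\emph{Step 2.} Define $M_U\in\Z[q^{\pm1/2}]$ for
$U\subset K$ by the unitriangular system
\begin{equation}\label{eq:M}
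F_g(Vr)=\sum_{U\subset V}M_U\,F_{h^U}(V\setminus U)\qquad(V\subset K).
\end{equation}
By \eqref{eq:A}, we have $M_\emptyset=[n]_j$, and $M_U=0$ if $U\ne\emptyset$
and $p\notin U$. We claim that, for $V=pst$ and $V=K$,
\begin{equation}\label{eq:C}
F_{h^U}(V\setminus U)=0\qquad
\text{if $p\in U\subset V$ and $st\not\subset U$.}
\end{equation}
If $s\notin U$, this is (R1) at $s$, since $(h^U)_s=m-a$. If
$V\setminus U=\{t\}$, it is (R1) at $t$, since $(h^U)_t\ge m-a$. In the
remaining case $U=ps$ and $V\setminus U=ut$. Then $(h^U)_u=-n$ and
$(h^U)_t=m$, so \eqref{eq:vanish} applies.

Now \eqref{eq:B} and \eqref{eq:M} give first $M_{pst}=-[n]_jF_h(pst)=0$, and
then $M_K=-[n]_j\,\mu$.

\smallskip\noindent\emph{Step 3.} Apply Lemma~\ref{lem:shift} to $\hat g$ and
$\nu=me_z$, and consider subsets $U$ of $Krz$. We have $\pi_U=0$ if
$z\notin U$. If $z\in U$ and $r\notin U$, then $F_g(U)=F_{\hat g}(U)=0$ by (R1)
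at $z$, and so $\pi_U=0$ by induction. For $V\subset K$, (R2) at $z$ gives
$F_g(Vrz)=[a]_iF_g(Vr)$. Thus \eqref{eq:shift} and \eqref{eq:M} yield
\[
F_{\hat g}(Vrz)=\sum_{U\subset V}\bigl(q_i^m[a]_iM_U-\pi_{Urz}\bigr)
F_{h^U}(V\setminus U)\qquad(V\subset K).
\]
All the coefficients $F$ are bar-invariant. By induction on $U$, so is each
$q_i^m[a]_iM_U-\pi_{Urz}$, which therefore equals $\Sym(q_i^m[a]_iM_U)$.

Take $V=K$. By Step 2, only $U=\emptyset$ and $U=K$ contribute, and we obtain
\[
F_{\hat g}(Krz)=\Sym(\theta)\,\mu-\Sym(\theta\mu)=-\Sym(\theta\mu).
\]
The Laurent polynomial $\theta\mu$ has non-negative coefficients and order
$3\delta-d_j$. This order is at most $0$ if $d_j\ne2d_i$.
\end{proof}

\subsection{}
It remains to relate Laurent coefficients to modules. The first paragraph of
the following proof is the argument of Hernandez--Leclerc (\cite{HL}) for
positivity in a monoidal categorification.

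\begin{Prop}\label{prop:pos}
Let $c\in X(A)$, and assume that $\Bup_w\subset\sum_{S\in\Simp_c}\N S$ in $\K$.
Then at $q^{1/2}=1$ every member of $\Bup_w$ has non-negative Laurent
coefficients in every seed.
\end{Prop}

\begin{proof}
We work at $q^{1/2}=1$. By Theorem~\ref{th:KKOP} and the assumption, every
member of $\Bup_w$ is a sum of elements of $\Simp_c\cap\K_w$. Call a seed
\emph{good} if $x^g\in\Simp_c$ for all $g\in\N^J$. Take a good seed and
$S\in\Simp_c\cap\K_w$. For large $g$, the product $x^gS$ is a polynomial in the
cluster variables of this seed. It is also a non-negative combination of
$\Simp_c$. Hence $S$ has non-negative Laurent coefficients.

It is therefore enough to show that all seeds are good. The initial seed is
good by Theorem~\ref{th:KKOP}. Mutate a good seed at $k$, take $h\in\N^J$, and
set $y=x^{\tB e_k}$. By Theorem~\ref{th:Qin} (ii), the element
\[
x'^{\,h}=x^{\phi(h)}(1+y)^{h_k}
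\]
belongs to $\Bup_w$. Let $S\in\Simp_c\cap\K_w$ be one of its summands. All the
summands have non-negative Laurent coefficients. Hence $S=x^{\phi(h)}P(y)$ for
a non-zero polynomial $P$ whose coefficients are integers between $0$ and those
of $(1+y)^{h_k}$.

Now $S=x'^{\,h}P(y)(1+y)^{-h_k}$ is a Laurent polynomial in the mutated
cluster, in which $y$ is a non-constant Laurent monomial. So $(1+y)^{h_k}$
divides $P$. It follows that $P=(1+y)^{h_k}$ and $x'^{\,h}=S$. Thus the mutated
seed is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Since $a_{i,j}/a_{j,i}=d_j/d_i$, we can choose $i$ and $j$ with
$d_i<d_j\ne2d_i$. By Lemma~\ref{lem:occur} and Proposition~\ref{prop:two}, some
$L_{\hat g}$ has a Laurent coefficient which is negative at $q=1$.
Multiplying it by a frozen monomial, we obtain (i). Then (ii) follows from
Proposition~\ref{prop:pos}.
\end{proof}

\begin{Exam}
Let $\g=A_2^{(2)}$, so that $d_i=1$, $d_j=4$, $a=4$ and $a'=1$. We can take
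$n=1$ and $m=4$. Then
\[
\theta=q+q^3+q^5+q^7,\qquad \gamma=[4]_i,\qquad
\mu=\Sym\bigl(q^8[4]_i^2[2]_j\bigr)=q^{-2}+2+q^2 .
\]
The structure constant in Proposition~\ref{prop:one} has the value $-4$ at
$q=1$. The Laurent coefficient in Proposition~\ref{prop:two} is $-(q+q^{-1})$.
Both occur in $A_w$ for $w=(s_is_j)^8$.
\end{Exam}

\begin{Rem}
The obstruction in Theorem~\ref{th:one} does not involve quiver Hecke algebras.
In the non-symmetric types covered by it, $\Bup$ is not the basis of simple
objects of any abelian monoidal category of finite length with an exact tensor
product.

Two cases are left undecided here. We do not treat the types $B_2$ and $B_3$ in
Theorem~\ref{th:one}. We also do not decide \eqref{eq:second} when $A$ is
non-symmetric and either is of finite type or has all its ratios
$a_{i,j}/a_{j,i}$ in $\{1/2,1,2\}$. For $d_j=2d_i$, the coefficient in
Proposition~\ref{prop:two} is zero.
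\end{Rem}

\end{document}
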